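\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\gap}{\operatorname{gap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tmix}{T_{\rm mix}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Diffusive relaxation of a pinned polymer]{A short proof of diffusive relaxation for a polymer with adsorption and repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the heat bath dynamics for a random walk bridge of length $L$ which receives a weight $\lambda$ for each of its zeros. Caputo, Martinelli and Toninelli proved that above a hard wall, for every $\lambda>0$, the spectral gap is at least $1-\cos(\pi/L)$ and the mixing time is at most $(6/\pi^2+o(1))L^2\log L$. We give an elementary, self-contained proof, with $4$ in place of $6$. It uses no renewal theory, thermodynamic limit or free energy, and it does not distinguish between the localized and the delocalized phase. The same proof covers the system without the wall for $\lambda\ge1$. For $\lambda<1$ without the wall, a short computation gives their upper bound $O(L^{-5/2})$ on the gap, free of logarithmic corrections.
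\end{abstract}

\maketitle

\section{Introduction}

Fix an even integer $L\ge4$ and let
\[
\Omega_L=\{\eta\in\mathbb Z^{\{0,\dots,L\}}:\ \eta_0=\eta_L=0,\ |\eta_x-\eta_{x-1}|=1\text{ for }1\le x\le L\}.
\]
The state space $\Omega$ of the polymer is either $\Omega_L$ (the system \emph{without the wall}) or the set of non-negative paths in $\Omega_L$ (the system \emph{with the wall}). In both cases the equilibrium measure with pinning strength $\lambda>0$ is the probability on $\Omega$ given by
\[
\mu(\eta)\propto\lambda^{N(\eta)},\qquad N(\eta)=\#\{0<x<L:\ \eta_x=0\}.
\]
For large $L$ the zeros have positive density exactly when $\lambda>1$ without the wall, and when $\lambda>2$ with the wall. This is the localization transition; see \cite{G}. The dynamics resamples each height $\eta_x$, $0<x<L$, at rate one from its conditional law given the other heights.

Let us recall what is known about its speed of convergence. In the free case ($\lambda=1$, no wall) Wilson \cite{W} used the fact that the mean height solves the discrete heat equation to show that the spectral gap equals
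\[
\kappa_L=1-\cos(\pi/L)\sim\frac{\pi^2}{2L^2},
\]
and that the mixing time has order $L^2\log L$. His argument extends to the system with the wall if $\lambda\le1$. For $\lambda>1$ the wall and the pinning push in opposite directions, and the problem is harder. Martin and Randall \cite{MR} obtained a polynomial bound. The main theorem of Caputo, Martinelli and Toninelli \cite[Theorem 3.1]{CMT} states that, with the wall and for all $\lambda>0$,
\begin{equation}\label{eq:CMT}
\gap\ge\kappa_L,\qquad \tmix\le\Big(\frac6{\pi^2}+o(1)\Big)L^2\log L .
\end{equation}
Without the wall they proved \eqref{eq:CMT} for $\lambda\ge1$, and $\gap=O(L^{-5/2}(\log L)^8)$ for $\lambda<1$ \cite[Theorems 3.4 and 3.5]{CMT}. This last regime was studied further in \cite{CLMST}. With the wall, a finer analysis by Yang \cite{Y} gives $\tmix\sim\pi^{-2}L^2\log L$ for $\lambda\le1$, and the same asymptotics from the two extremal initial conditions for $1<\lambda<2$. We know of no earlier proof of \eqref{eq:CMT} for all $\lambda$ other than that of \cite{CMT}.

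\subsection{Quick survey of the proof}
Our aim is a simpler proof of \eqref{eq:CMT}. From \cite{W} we keep the comparison with the heat equation. From \cite[Lemmas 4.1 and 4.3]{CMT} we keep the idea of combining reversibility with monotonicity, so that the repulsion can be weighed against the attraction at equilibrium. Two observations replace the rest of the argument.

\begin{itemize}
\item The equilibrium estimate in \cite[Lemma 4.2]{CMT} is proved by monotonicity in the length of the system, a thermodynamic limit computed by renewal theory, and the explicit free energy in each of the two phases. We obtain it in finite volume, for all $\lambda$ at once, by \emph{moving one step of the path} (Lemma \ref{lem:move}).

\item The drift of the height differs from the Laplacian by two terms, which live on sites of opposite parity. In \cite{CMT} they are balanced after a weighted summation over the sites. For $\lambda\ge1$ we \emph{count a zero as a point of height $1-1/\lambda$}. The drift is then exactly the Laplacian at even sites, and at odd sites the error involves just the two events of Lemma \ref{lem:move} and their mirror images. The comparison with the heat equation now holds site by site, which also lowers the constant $6$ to $4$.
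\end{itemize}

We add a short proof of the $L^{-5/2}$ bound, so that every value of $\lambda$ is covered in both systems. The test function in \cite{CMT} is a smoothed sign of the area, and it requires tail estimates for the area. We use the signs of the individual heights instead. The idea of working with these signs comes from \cite{CLMST}, where the exponent $5/2$ is identified for an auxiliary dynamics on them. The other results of \cite{CMT} are not revisited.

Section \ref{sec:setup} contains the notation and three lemmas. The results are stated in Section \ref{sec:results} and proved in Sections \ref{sec:fast} and \ref{sec:slow}.

\section{Setup and preliminaries}\label{sec:setup}

\subsection{An equilibrium property}
For $0<x<L$ define the events
\[
A_x=\{\eta_{x-1}=0\},\qquad B_x=\{\eta_{x-1}=0,\ \eta_{x+1}=2\}.
\]
The map used to compare them is a variant of the classical first return decomposition of Dyck paths, for which see e.g.\ \cite{D}.

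\begin{Lemma}\label{lem:move}
For the system with the wall, $\lambda\,\mu(B_x)\le\mu(A_x)$.
\end{Lemma}

\begin{proof}
Write paths as words in up and down steps. A path in $B_x$ has the form $v\,U\,e\,w$, where $v$ consists of the first $x-1$ steps, $U$ is an up step, and $e$ is the excursion above height $1$ which runs from $x$ to the first return to height $1$. Map
\[
v\,U\,e\,w\ \longmapsto\ v\,e\,U\,w .
\]
The new path is non-negative and belongs to $A_x$. It has exactly one more zero, at the end of $e$, so its weight is $\lambda$ times the old one. The map is injective, because $e$ is the first excursion of the new path after $x-1$.
\end{proof}

\subsection{The Markov chain}
Let $Q_xf=\mu(f\mid\eta_y,\ y\neq x)$. The generator and the semigroup are
\[
\cL=\sum_{0<x<L}(Q_x-I),\qquad P_t=e^{t\cL},
\]
and both are self-adjoint in $L^2(\mu)$.

\subsubsection{Monotonicity}
Paths are ordered pointwise, and ``increasing'' is meant in the weak sense. The set $\Omega$ is closed under pointwise maximum and minimum. We write $\wedge$ for its largest element and $\vee$ for its smallest. The next lemma is standard.

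\begin{Lemma}\label{lem:mono}
Let $f:\Omega\to\mathbb R$ be increasing. Then $P_tf$ is increasing. Moreover, for any set of sites $S$, the conditional expectation $\mu(f\mid\eta_S=a)$ is increasing in $a$, as $a$ ranges over the possible values of $\eta_S=(\eta_x)_{x\in S}$.
\end{Lemma}

\begin{proof}
Let $\eta\le\xi$ and resample both paths at $x$. If they agree at $x-1$ and $x+1$, the new heights $\eta'_x,\xi'_x$ have the same law. Otherwise $\eta_y\le\xi_y-2$ at a neighbor $y$ of $x$, so that $\eta'_x\le\eta_y+1\le\xi_y-1\le\xi'_x$. Thus $Q_x$ preserves increasing functions. By the exponential series, so does
\[
P^S_t=\exp\Big(t\sum_{0<x<L,\ x\notin S}(Q_x-I)\Big).
\]
The case $S=\emptyset$ is the first claim.

Two paths which agree on $S$ are connected by flips outside $S$. Indeed, raising local minima outside $S$ for as long as possible leads both to the same path. Hence $P^S_tf\to\mu(f\mid\eta_S)$ as $t\to\infty$. This proves the second claim, since possible values $a\le b$ are attained by two ordered paths: take the minimum and the maximum of any two paths attaining them.
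\end{proof}

\subsubsection{Spectral gap and mixing time}
The gap is the least positive eigenvalue of $-\cL$. Equivalently,
\begin{equation}\label{eq:var}
\gap=\min_{f\text{ non-constant}}\frac{\cE(f,f)}{\var_\mu(f)},\qquad
\cE(f,f)=\sum_{0<x<L}\mu\big[(Q_xf-f)^2\big].
\end{equation}
The mixing time $\tmix$ is the first time at which the total variation distance
\[
d(t)=\max_{\xi\in\Omega}\ \max_{E\subset\Omega}\ |P_t1_E(\xi)-\mu(E)|
\]
is at most $1/e$. We control both quantities through the oscillation $\osc f=\max f-\min f$, by a functional form of the usual monotone coupling bound.

\begin{Lemma}\label{lem:osc}
Suppose that $F(\xi)-F(\eta)\ge1$ whenever $\eta\le\xi$ and $\eta\ne\xi$. Then, for all $f:\Omega\to[0,1]$,
\[
\osc P_tf\le P_tF(\wedge)-P_tF(\vee).
\]
\end{Lemma}

\begin{proof}
The functions $F\pm f$ are increasing, so $P_t(F\pm f)$ are largest at $\wedge$ and smallest at $\vee$. Hence
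\[
2\osc P_tf\le\osc P_t(F+f)+\osc P_t(F-f)=2\big[P_tF(\wedge)-P_tF(\vee)\big].\qedhere
\]
\end{proof}

\section{Main results}\label{sec:results}

\subsection{The system with the wall}
The first theorem contains \eqref{eq:CMT}.

\begin{Theorem}\label{th:wall}
With the wall, for all $\lambda>0$ and $t\ge0$,
\begin{equation}\label{eq:main}
\gap\ge\kappa_L,\qquad d(t)\le L^2e^{-\kappa_Lt}.
\end{equation}
In particular, uniformly in $\lambda$,
\begin{equation}\label{eq:mix}
\tmix\le\frac{1+2\log L}{\kappa_L}=\Big(\frac4{\pi^2}+o(1)\Big)L^2\log L.
\end{equation}
\end{Theorem}

\subsection{The system without the wall}
Here the behavior changes at $\lambda=1$.

\begin{Theorem}\label{th:nowall}
Without the wall, \eqref{eq:main} and \eqref{eq:mix} hold for all $\lambda\ge1$.
\end{Theorem}

\begin{Theorem}\label{th:slow}
Without the wall, for every $\lambda<1$ there is $c(\lambda)<\infty$ such that
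\[
\gap\le c(\lambda)\,L^{-5/2}.
\]
\end{Theorem}

\section{Proof of Theorem \ref{th:wall} and Theorem \ref{th:nowall}}\label{sec:fast}

Set $\alpha=1-1/\lambda$ if the wall is present and $\lambda\ge1$, and $\alpha=0$ otherwise. Define the modified heights
\[
\phi_x=\eta_x+\alpha\,1_{\{\eta_x=0\}},\qquad 0\le x\le L.
\]
With the notation $(\Delta u)_x=\frac12(u_{x-1}+u_{x+1})-u_x$ we have, for $0<x<L$,
\[
\cL\phi_x=(\Delta\phi)_x+R_x,\qquad R_x:=Q_x\phi_x-\tfrac12(\phi_{x-1}+\phi_{x+1}).
\]
We claim that
\begin{equation}\label{eq:key}
\mu(hR_x)\le0\quad\text{for every increasing $h$ with $\mu(h)=0$.}
\end{equation}

Let us first deduce the two theorems. By self-adjointness, for any function $g$,
\[
P_tg(\wedge)-P_tg(\vee)=\mu(h_t\,g),\qquad
h_t:=P_t\Big(\frac{1_{\{\wedge\}}}{\mu(\wedge)}-\frac{1_{\{\vee\}}}{\mu(\vee)}\Big).
\]
The function $h_t$ has mean zero, and it is increasing by Lemma \ref{lem:mono}. Therefore $u_x(t):=P_t\phi_x(\wedge)-P_t\phi_x(\vee)$ satisfies
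\[
\frac{d}{dt}u_x=\mu(h_t\,\cL\phi_x)=(\Delta u)_x+\mu(h_tR_x)\le(\Delta u)_x,\qquad u_0=u_L=0.
\]
At time zero, $u_x(0)\le2\min(x,L-x)\le L\sin(\pi x/L)$. The function $Le^{-\kappa_Lt}\sin(\pi x/L)$ solves the heat equation $\dot v=\Delta v$ with zero boundary values, so the maximum principle gives
\[
u_x(t)\le Le^{-\kappa_Lt}\sin(\pi x/L).
\]
Since $0\le\alpha<1$ and distinct heights at a site differ by at least $2$, Lemma \ref{lem:osc} applies to $F=\sum_{0<x<L}\phi_x$. It yields
\[
\osc P_tf\le\sum_{0<x<L}u_x(t)\le L^2e^{-\kappa_Lt}\qquad\text{for all }f:\Omega\to[0,1].
\]
Taking $f=1_E$ gives the bound on $d(t)$, and hence \eqref{eq:mix}. Next take an eigenfunction of $-\cL$ with eigenvalue $\gap$, and rescale and shift it to have minimum $0$ and maximum $1$. We get $e^{-t\gap}\le L^2e^{-\kappa_Lt}$ for all $t$, so $\gap\ge\kappa_L$.

\subsection{Proof of \eqref{eq:key} with the wall}
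The function $R_x$ depends only on the pair $(\eta_{x-1},\eta_{x+1})$. It vanishes except possibly in the following cases:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
(\eta_{x-1},\eta_{x+1})&(0,0)&(0,2)\text{ or }(2,0)&(1,1)\\ \hline
R_x&1-\alpha&-\alpha/2&\frac{\lambda\alpha+2}{\lambda+1}-1
\end{array}
\]

Let $\lambda\le1$, so that $\alpha=0$. Then $R_x$ is a non-negative multiple of the indicator that the pair takes its smallest possible value, which is $(0,0)$ for odd $x$ and $(1,1)$ for even $x$. By Lemma \ref{lem:mono}, the mean of $h$ given this event is at most $\mu(h)=0$. This proves \eqref{eq:key}.

Let $\lambda\ge1$. By the choice of $\alpha$ the last entry of the table is zero, so $R_x=0$ for even $x$. For odd $x$ the table reads
\[
2R_x=\big(\lambda^{-1}1_{A_x}-1_{B_x}\big)+\big(\lambda^{-1}1_{A'_x}-1_{B'_x}\big),
\]
where $A'_x,B'_x$ are defined like $A_x,B_x$ with $x-1$ and $x+1$ exchanged. Now $0$ is the smallest value of $\eta_{x-1}$, and on $A_x$ we have $\eta_{x+1}\le2$. Lemma \ref{lem:mono} therefore gives
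\[
\mu(h\mid A_x)\le\mu(h)=0,\qquad \mu(h1_{B_x})\ge\mu(B_x)\,\mu(h\mid A_x).
\]
Since $\mu(B_x)\le\lambda^{-1}\mu(A_x)$ by Lemma \ref{lem:move}, we conclude that
\[
\mu(h1_{B_x})\ge\lambda^{-1}\mu(h1_{A_x}).
\]
The reflection $x\mapsto L-x$ preserves $\mu$ and the order, so the same inequality holds for $A'_x,B'_x$. Adding the two proves \eqref{eq:key}. \qed

\subsection{Proof of \eqref{eq:key} without the wall}
Here $\lambda\ge1$, $\alpha=0$ and
\[
R_x=\frac{\lambda-1}{\lambda+1}\,\big(1_{\{\eta_{x-1}=\eta_{x+1}=-1\}}-1_{\{\eta_{x-1}=\eta_{x+1}=1\}}\big).
\]
The two events have the same probability, by the symmetry $\eta\mapsto-\eta$. If they are non-empty, Lemma \ref{lem:mono} shows that the mean of $h$ given the first is at most its mean given the second. \qed

\section{Proof of Theorem \ref{th:slow}}\label{sec:slow}

Let $J$ be the set of odd $x$ with $L/4\le x-1\le3L/4$, so that $|J|\ge L/8$. We apply \eqref{eq:var} to
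\[
f=\sum_{x\in J}\sgn(\eta_x).
\]
By symmetry $\mu(f)=0$, and $|f|=|J|$ when $N=0$. Hence $\var_\mu(f)\ge|J|^2\mu(N=0)$. At an odd site $x$ the sign of $\eta_x$ is determined by the neighboring heights, unless both are zero, in which case it is uniform on $\{-1,1\}$. Hence $\cE(f,f)=\sum_{x\in J}\mu(\eta_{x-1}=\eta_{x+1}=0)$, and
\begin{equation}\label{eq:ratio}
\gap\le\frac8L\,\max_{x\in J}\frac{\mu(\eta_{x-1}=0)}{\mu(N=0)}.
\end{equation}

The last ratio is estimated in a standard way. For even $n\ge2$, the probability that simple random walk first returns to $0$ at time $n$ is $K(n)=\frac{2^{-n}}{n-1}\binom n{n/2}$ \cite[Section III.3]{F}. By Stirling's formula, $C^{-1}n^{-3/2}\le K(n)\le Cn^{-3/2}$ for an absolute constant $C$. Let $Z(n)=2^{-n}\sum_{\eta\in\Omega_n}\lambda^{N(\eta)}$. Cutting a path at its zeros, we find
\[
Z(n)=\sum_{k\ge1}\lambda^{k-1}\sum_{n_1+\dots+n_k=n}\ \prod_{i=1}^kK(n_i)
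\le Cn^{-3/2}\sum_{k\ge1}\lambda^{k-1}k^{5/2}.
\]
Indeed, one of the $k$ lengths is at least $n/k$, its factor is at most $C(n/k)^{-3/2}$, and the sum over the other lengths is at most $1$. The series converges because $\lambda<1$. Thus, uniformly in $x\in J$,
\[
\frac{\mu(\eta_{x-1}=0)}{\mu(N=0)}=\frac{\lambda\,Z(x-1)\,Z(L-x+1)}{K(L)}=O(L^{-3/2}),
\]
with a constant depending only on $\lambda$. Together with \eqref{eq:ratio}, this proves the theorem. \qed

\end{document}
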